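\documentclass[11pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{The quantum limit of single emitter detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a single saturable emitter can be detected through
lossy optics when every state of light, every receiver and arbitrary
feedback are allowed. Let the emitter radiate at rate $\gamma$ into a beam
with collection efficiency $\mu$ and total transmission $\eta$, and let
$R=\mu\gamma/(1-\eta)$. We prove that the smallest error probability after
a time $T$ lies between $e^{-RT/2}/8$ and $e^{-RT/2}/2$, provided for
example that at most two thirds of the emission is collected. With
incoherent pumping the optimal exponent is exactly $R$. Both exponents are
independent of dephasing and are approached with twin beams. The gain is
$1/(1-\eta)$ over the best single-pass measurement with laser light, and at
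least $8/(1-\eta)$ over shot-noise limited extinction spectroscopy.
\end{abstract}

\maketitle

Experiments on individual molecules, ions and spins begin with the same
task: one has to decide whether an emitter is there. The first optical
detections of single molecules in a solid relied on
absorption~\cite{Moerner:89} and on fluorescence~\cite{Orrit:90}. These
methods have since reached single-molecule extinction at room
temperature~\cite{Kukura:10}, single rare earth
ions~\cite{Kolesov:12,Utikal:14} and single electron spins at microwave
frequencies~\cite{Wang:23}. The weaker the transition, the longer the
decision takes, and so it matters how short this time can be made in
principle.

For laser illumination, Wrigge \emph{et al.}~\cite{Wrigge:08} compared the
signal-to-noise ratios (SNR) of fluorescence and extinction measurements.
Both are capped by saturation. The fluorescence signal levels off when half
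of the population is excited, while the extinction SNR peaks at the
saturation parameter $S=1$ and is reduced by dephasing. The established
remedy for weak emitters is to count fluorescence that has been enhanced by
a resonator~\cite{Dibos:18,Zhong:18,Pscherer:26}. These analyses evaluate
particular measurements and leave open what a better one could achieve.

Quantum detection theory has answered parts of this question. Limits are
known for an open system under a prescribed
drive~\cite{Tsang:12,Molmer:15} and for the number of photons that an atom
scatters during readout with laser light~\cite{Volz:11}. Precision limits
have been studied for saturable ensembles~\cite{Biele:21} and for an
emitter probed by given classes of quantum
pulses~\cite{Albarelli:23,Das:25}. An optimization over all probes has been
carried out for linear samples~\cite{Pirandola:17,Nair:18,Shi:23}. Closest
to the present work are Pirandola and Lupo~\cite{Pirandola:17}, who bounded
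the adaptive detection of added noise, and Shi and Zhuang~\cite{Shi:23},
who showed that twin beams with a nulling receiver are optimal for sensing
weak noise. A single emitter lies outside these results because it is
nonlinear, has a memory, and is strongly perturbed by the probe. In this
paper we find its exact optimal error exponent over all adaptive quantum
measurements. To our knowledge this has not been done before for a
saturable emitter in the presence of loss.

We consider a two-level emitter with $\sigma=|g\rangle\langle e|$ and
$\sigma_z=\sigma^\dagger\sigma-\sigma\sigma^\dagger$, population decay rate
$\Gamma_1$ and transverse decay rate $\Gamma_2\ge\Gamma_1/2$. The optics is
passive, spectrally flat and free of thermal photons. In the usual
rotating-wave and Markov approximations, the propagator of the emitter and
the field obeys ($\hbar=1$)
\begin{equation}\label{qsde}
dU=\Big[\sum_k\big(L_k\,dA_k^\dagger-L_k^\dagger\,dA_k\big)+D\,dt\Big]U,
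\qquad D=-iH-\frac12\sum_kL_k^\dagger L_k ,
\end{equation}
with $U(0)=1$. The channels $k=1,\dots,n$ include all beams, all loss ports
and any nonradiative decay. For them $L_k=\ell_k\sigma$, where the vector
$\ell\in\mathbb C^n$ has $|\ell|^2=\Gamma_1$. An unobserved vacuum channel
with $L_0=(\Gamma_2/2-\Gamma_1/4)^{1/2}\sigma_z$ describes pure dephasing.
The Hamiltonian $H(t)$ contains the detuning and any classical drive.
Equation~(\ref{qsde}) has a unique unitary solution, and products of such
solutions follow the It\^o rule $dA_k\,dA_l^\dagger=\delta_{kl}\,dt$, with
all other products of increments equal to zero~\cite{Hudson:84}. These are
operator identities, valid for every state of the field. If the emitter is
absent, $U=1$.

The observer feeds a subspace of $\mathbb C^n$ with orthonormal basis $a_j$
and receives a subspace with orthonormal basis $d_j$. All other inputs are
in vacuum, and all other outputs are lost. By a singular value
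decomposition we may take
$\langle d_j,a_k\rangle=\sqrt{\eta_j}\,\delta_{jk}$, so that
\begin{equation}\label{modes}
d_j=\sqrt{\eta_j}\,a_j+\sqrt{1-\eta_j}\,v_j .
\end{equation}
We assume transmissions $\eta_j<1$. An output without a corresponding
input, such as the red-shifted fluorescence, has $\eta_j=0$. The vectors
$v_j$ are orthonormal and orthogonal to all $a_k$, so they carry vacuum.
The emitter radiates into $d_j$ with amplitude
$c_j=\langle d_j,\ell\rangle$ and couples to $a_j$ with amplitude
$b_j=\langle a_j,\ell\rangle$. Its collected spontaneous emission rate is
$R_0=\sum_j|c_j|^2>0$.

It is useful to split $\ell$ into two parts,
\begin{equation}\label{split}
u=\sum_j\frac{c_j}{\sqrt{1-\eta_j}}\,v_j,\qquad m=\ell-u .
\end{equation}
The vector $u$ is orthogonal to every input $a_j$. Since
$\langle d_j,u\rangle=c_j$, the vector $m$ is orthogonal to every output
$d_j$. They define two rates,
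\begin{equation}\label{rates}
R=|u|^2=\sum_j\frac{|c_j|^2}{1-\eta_j},\qquad \Gamma_{\rm d}=|m|^2 .
\end{equation}

We allow the following measurements. The time $T$ is cut into any finite
number of slots. Before slot $s$ the observer applies an arbitrary quantum
operation to a memory that holds all ancillas and all light received so
far. This operation gives a classical outcome $x_s$ and prepares the input
light for the slot, possibly entangled with the memory. The drive $H(t)$
may depend on all outcomes obtained so far. At the end, a measurement on
the memory decides between ``present'' and ``absent''. The emitter starts
in any state uncorrelated with the memory, and the photon number is not
restricted. Continuous feedback, external resonators, instantaneous pulses
and broadband squeezed sources are included, as usual, as limits of such
protocols. We speak of a \emph{pumped} emitter if the observer may also
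apply any quantum channel to it between slots, chosen according to the
outcomes. An example is incoherent excitation through a short-lived
vibrational level.

Let $p_{\rm f}$ and $p_{\rm m}$ be the probabilities of a false alarm and
of a miss, and let $p_{\rm opt}(T)$ be the infimum of
$p_{\rm err}=(p_{\rm f}+p_{\rm m})/2$ over all protocols. Our main result
is that for every $T>0$
\begin{align}
\tfrac18\,e^{-RT/2}&\le p_{\rm opt}(T)\le\tfrac12\,e^{-RT/2}
&&\text{without pumping, if }\Gamma_{\rm d}\ge R/2,\label{main}\\
\tfrac14\,e^{-RT}&\le p_{\rm opt}(T)\le\tfrac12\,e^{-RT}
&&\text{with pumping.}\label{pumped}
\end{align}
The optimal exponent $\xi=-\lim_{T\to\infty}T^{-1}\ln p_{\rm opt}$ is thus
exactly $R/2$ in the first case and exactly $R$ in the second.

The condition in Eq.~(\ref{main}) is mild. In a transmission microscope,
let $\gamma_j$ be the emission rate into beam $j$, and let $\nu_j$ and
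$\mu_j$ be the transmissions before and after the emitter. Then
$b_j=\sqrt{\nu_j\gamma_j}$, $c_j=\sqrt{\mu_j\gamma_j}$ and
$\eta_j=\mu_j\nu_j$. Equation~(\ref{modes}) gives
$\langle v_j,\ell\rangle=c_j(1-\nu_j)/\sqrt{1-\eta_j}$, and therefore
\begin{equation}\label{inline}
R=\sum_j\frac{\mu_j\gamma_j}{1-\mu_j\nu_j},\qquad
\Gamma_{\rm d}-\frac R2=\Gamma_1-\sum_j\mu_j\gamma_j\,
\frac{3/2-2\nu_j}{1-\mu_j\nu_j}.
\end{equation}
The last fraction never exceeds $3/2$, and it does not exceed $1/\mu_j$
when $\nu_j\ge1/2$. The condition thus holds whenever
$R_0\le2\Gamma_1/3$, and also whenever all $\nu_j\ge1/2$. For a general
setup, the vectors $(a_j-\sqrt{\eta_j}\,d_j)/\sqrt{1-\eta_j}$ are
orthonormal and have overlaps $b_j/\sqrt{1-\eta_j}$ with $m$. Hence
$\Gamma_{\rm d}\ge\sum_j|b_j|^2/(1-\eta_j)$, and every setup with
$|b_j|=|c_j|$ satisfies the condition too.

We first derive the lower bounds. As in quantum metrology with
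loss~\cite{Escher:11,Demkowicz:14}, we use the freedom to act on the
unobserved light. For the case in which the emitter is absent, we place a
fictitious emitter, a decoy, in the lost beams. This construction is
related to the coherent absorber of Ref.~\cite{Stannigel:12}, and the
overlap calculation below to the two-sided master equation of
Ref.~\cite{Molmer:15}. The decoy has the same Hilbert space as the emitter
and the propagator
\begin{equation}\label{decoy}
dZ=\Big[\sum_k\big(M_k\,dA_k^\dagger-M_k^\dagger\,dA_k\big)+G\,dt\Big]Z,
\qquad Z(0)=1,
\end{equation}
where $M_0=L_0$ and $M_k=m_k\sigma$ for $k\ge1$. Because $m$ is orthogonal
to all $d_j$, the operator $Z$ does not act on the received light. The
It\^o rule gives
\begin{equation}\label{overlap}
d(Z^\dagger U)=Z^\dagger\Big[\sum_{k\ge1}\big(u_k\sigma\,dA_k^\dagger
-u_k^*\sigma^\dagger dA_k\big)
+\Big(G^\dagger+D+\sum_kM_k^\dagger L_k\Big)dt\Big]U .
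\end{equation}
We remove the $dt$ term by choosing $G=-D^\dagger-\sum_kL_k^\dagger M_k$.
Completing the square with
$\sum_k(L_k-M_k)^\dagger(L_k-M_k)=R\,\sigma^\dagger\sigma$, this reads
\begin{equation}\label{drift}
G=-iH'-\frac12\sum_kM_k^\dagger M_k+\frac R2\,\sigma^\dagger\sigma,\qquad
H'=H-{\rm Im}\langle m,\ell\rangle\,\sigma^\dagger\sigma .
\end{equation}
The decoy is thus an ordinary emitter with decay rate $\Gamma_{\rm d}$,
except that the last term of $G$ lets its norm grow.

Now take a matrix element of Eq.~(\ref{overlap}) between two coherent
states whose amplitudes $h(t)$ and $h'(t)$ lie in the span of the $a_j$.
The remaining terms are proportional to $\langle h,u\rangle$ and
$\langle u,h'\rangle$, and both vanish. Coherent states span a dense
subspace of the input Fock space. If $J$ denotes the isometry that adds
vacuum in all other inputs, we therefore have
\begin{equation}\label{identity}
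J^\dagger Z^\dagger UJ=1
\end{equation}
for each slot and each drive.

Equation~(\ref{identity}) is an operator identity on the emitter and the
input light, which allows us to handle feedback. By enlarging the memory we
may assume that it starts in a pure state $|\psi\rangle$ and that each
outcome has a single Kraus operator $B_s$, with
$\sum_{x_s}B_s^\dagger B_s=1$. Since $p_{\rm err}$ is affine in the initial
state of the emitter, it suffices to treat a pure state $|\chi\rangle$.
For a record $x=(x_1,\dots,x_q)$ of $q$ slots, the unnormalized final
states with and without the emitter are
\begin{equation}
|\Psi_1^x\rangle=U_qJB_q\cdots U_1JB_1|\psi\rangle|\chi\rangle,\qquad
|\Psi_0^x\rangle=JB_q\cdots JB_1|\psi\rangle .
\end{equation}
Define $|\Phi^x\rangle$ like $|\Psi_1^x\rangle$, with each $U_s$ replaced
by $Z_s$. The operator $Z_s$ acts only on the decoy and on the light lost
in slot $s$, so it commutes with all later $B$ and $J$. Consequently
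$|\Phi^x\rangle=Z^x|\chi\rangle|\Psi_0^x\rangle$, where
$Z^x=Z_q\cdots Z_1$ solves Eq.~(\ref{decoy}) over the whole time $T$ with
the drive that belongs to $x$. In $\langle\Phi^x|\Psi_1^x\rangle$ the last
slot cancels by Eq.~(\ref{identity}), and the sum over $x_q$ then removes
$B_q$. Repeating this for all slots yields
\begin{equation}\label{unity}
\sum_x\langle\Phi^x|\Psi_1^x\rangle=1 .
\end{equation}
For a pumped emitter we represent each pumping step by an isometry into a
fresh unobserved system and insert it in both $|\Psi_1^x\rangle$ and $Z^x$.
These isometries cancel in the same way, and Eq.~(\ref{unity}) remains
true.

Let $0\le E^x\le1$ be the final measurement operator for the answer
``present''. It commutes with $Z^x$. Let $w=\sup_x\|Z^x|\chi\rangle\|$,
where $Z^x|\chi\rangle$ is regarded as an operator acting on the lost
light. We insert $1=E^x+(1-E^x)$ in Eq.~(\ref{unity}) and apply the
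Cauchy--Schwarz inequality to each term. The result is
\begin{equation}\label{error}
1\le w\Big[\sqrt{p_{\rm f}(1-p_{\rm m})}+\sqrt{(1-p_{\rm f})p_{\rm m}}\Big]
\le2w\sqrt{p_{\rm err}} .
\end{equation}
The probe and the receiver have dropped out, and only the norm $w$ remains
to be bounded.

For this purpose we write $\sigma^\dagger\sigma=(1+\sigma_z)/2$ and treat
the coefficient of $\sigma_z$ as a complex variable. Let $Y_\lambda$ solve
Eq.~(\ref{decoy}) with $G$ replaced by
\begin{equation}\label{family}
G_\lambda=-iH'-\frac12\sum_kM_k^\dagger M_k+\frac\lambda2\,\sigma_z,
\qquad\text{so that}\quad Z(t)=e^{Rt/4}\,Y_{R/2}(t).
\end{equation}
The operator $Y_0$ is unitary. The Dyson series of $Y_\lambda$ in powers of
$\lambda$ converges in norm, so $Y_\lambda$ is an entire function of
$\lambda$. The It\^o rule gives
\begin{equation}\label{row}
d(Y_\lambda^\dagger Y_\lambda)
={\rm Re}\,\lambda\;Y_\lambda^\dagger\sigma_zY_\lambda\,dt,
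\qquad\text{hence}\quad\|Y_\lambda(t)\|^2\le e^{|{\rm Re}\,\lambda|t}.
\end{equation}
A slot of length $\tau$ thus has $\|Z_s\|^2\le e^{R\tau}$, and
$w^2\le e^{RT}$ with or without pumping. Together with Eq.~(\ref{error})
this proves the lower bound in Eq.~(\ref{pumped}).

Without pumping, saturation halves the exponent. This does not follow from
the Bloch equations, because quantum light and feedback can invert the
emitter and because errors are decided by rare records. We use instead the
partial transpose $X_\lambda$ of $Y_\lambda$ on the two-level system,
defined by $\langle i|X_\lambda|j\rangle=\langle j|Y_\lambda|i\rangle$ for
$i,j\in\{g,e\}$. This step is suggested by a theorem of Deschamps, Nechita
and Pellegrini~\cite{Deschamps:16}: a unitary interaction leaves a fully
mixed system fully mixed for every state of its environment exactly when
its partial transpose is unitary.

The coefficients in Eq.~(\ref{decoy}) are numerical $2\times2$ matrices,
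and the field increments commute with the entries of $Y_\lambda(t)$.
Transposition therefore only moves the coefficients to the right,
\begin{equation}
dX_\lambda=X_\lambda\Big[\sum_k\big(M_k^{\mathsf T}dA_k^\dagger
-(M_k^{\mathsf T})^\dagger dA_k\big)+G_\lambda^{\mathsf T}dt\Big].
\end{equation}
Since
$\sum_k(M_k^\dagger M_k-M_kM_k^\dagger)=\Gamma_{\rm d}\,\sigma_z$, the
It\^o rule now yields
\begin{equation}\label{column}
d(X_\lambda X_\lambda^\dagger)
=X_\lambda\Big[G_\lambda+G_\lambda^\dagger
+\sum_kM_kM_k^\dagger\Big]^{\mathsf T}X_\lambda^\dagger\,dt
=({\rm Re}\,\lambda-\Gamma_{\rm d})\,X_\lambda\sigma_zX_\lambda^\dagger\,dt .
\end{equation}
Each of the two components
$\langle i|Y_\lambda|\chi\rangle=\langle\chi^*|X_\lambda|i\rangle$ has norm
at most $\|X_\lambda\|$. It follows that
\begin{equation}\label{second}
\|Y_\lambda(T)|\chi\rangle\|^2\le2\,e^{|{\rm Re}\,\lambda-\Gamma_{\rm d}|T}.
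\end{equation}

We have found two lines on which the norm does not grow with time. It is at
most $1$ for ${\rm Re}\,\lambda=0$ and at most $\sqrt2$ for
${\rm Re}\,\lambda=\Gamma_{\rm d}$. By the three-lines
theorem~\cite{Rudin}, the modulus of a bounded analytic function on a
closed strip cannot exceed its supremum on the two edges. Every matrix
element of $Y_\lambda(T)|\chi\rangle$ between unit vectors is such a
function, by Eq.~(\ref{row}). The norm is therefore at most $\sqrt2$
throughout $0\le{\rm Re}\,\lambda\le\Gamma_{\rm d}$, for any drive and any
$T$. If $\Gamma_{\rm d}\ge R/2$, the point $\lambda=R/2$ lies in this
strip and
\begin{equation}\label{norm}
w^2\le2\,e^{RT/2}.
\end{equation}
Inserting this in Eq.~(\ref{error}) proves the lower bound in
Eq.~(\ref{main}).

Next we show that both exponents are approached without feedback. We use an
SU(1,1) interferometer~\cite{Yurke:86} with the nulling setting developed
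for linear samples in Refs.~\cite{Shi:20,Shi:23}. From here on, the symbols
in Eq.~(\ref{modes}) also denote the annihilation operators of the
channels. Each input is fed with one half of a broadband two-mode squeezed
vacuum with $N$ photons per mode, and the idler $i_j$ is kept:
\begin{equation}\label{twin}
a_j=\sqrt{N+1}\,a_j^0+\sqrt N\,i_j^{0\dagger},\qquad
i_j=\sqrt{N+1}\,i_j^0+\sqrt N\,a_j^{0\dagger}.
\end{equation}
Here $a_j^0$ and $i_j^0$ are in vacuum, and broadband means the standard
white-noise limit~\cite{Gardiner}. A second parametric amplifier combines
$d_j$ with the idler, and a photon counter monitors
\begin{equation}\label{null}
f_j=\frac{d_j-t_j\,i_j^\dagger}{\sqrt{1-t_j^2}}
=\frac{\sqrt{\eta_j/(N+1)}\;a_j^0+\sqrt{1-\eta_j}\;v_j}{\sqrt{1-t_j^2}},
\qquad t_j^2=\frac{\eta_jN}{N+1}.
\end{equation}
The $f_j$ are orthonormal combinations of vacuum annihilation operators, so
they are dark in the absence of the emitter. We answer ``present'' if any
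counter clicks, which gives $p_{\rm f}=0$.

In terms of the vacuum fields, the evolution again has the form of
Eq.~(\ref{qsde}). The operator $b_j\sigma$ of channel $a_j$ is replaced by
$\sqrt{N+1}\,b_j\sigma$ for $a_j^0$ and $-\sqrt N\,b_j^*\sigma^\dagger$ for
$i_j^0$. By Eqs.~(\ref{modes}) and (\ref{null}), channel $f_j$ then has the
jump operator $c_j\sigma/(1-t_j^2)^{1/2}$. An excited emitter thus produces
clicks at the rate
\begin{equation}\label{RN}
R_N=\sum_j|c_j|^2\,\frac{N+1}{1+(1-\eta_j)N},
\end{equation}
which rises from $R_0$ at $N=0$ to $R$ as $N\to\infty$. The same
enhancement factor appears in the Fisher information of
Ref.~\cite{Shi:23}. In the present setting it means that stimulated
emission is counted on a dark background.

To include saturation we need the upward and downward transition rates,
\begin{equation}
\Gamma_\uparrow=N\sum_j|b_j|^2+r+W,\qquad
\Gamma_\downarrow=\Gamma_1+N\sum_j|b_j|^2+r .
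\end{equation}
Here $W$ is the rate of incoherent pumping, if available. The rate $r$
describes $\pi$ pulses applied at random times, which are needed only when
all $b_j=0$. The probability of no click follows from the master equation
with the counted jumps removed~\cite{Gardiner}. Its populations obey the
closed equations
\begin{equation}\label{rate}
\dot\rho_{ee}=-\Gamma_\downarrow\rho_{ee}+\Gamma_\uparrow\rho_{gg},\qquad
\dot\rho_{gg}=(\Gamma_\downarrow-R_N)\rho_{ee}-\Gamma_\uparrow\rho_{gg},
\end{equation}
which contain neither $\Gamma_2$ nor the detuning. For an emitter that
starts in $g$, the solution for $p_{\rm m}=\rho_{ee}+\rho_{gg}$ is
\begin{equation}\label{miss}
p_{\rm m}=\frac{\xi_+e^{-\xi_-T}-\xi_-e^{-\xi_+T}}{\xi_+-\xi_-},\qquad
\xi_\pm=\frac{\Gamma_\uparrow+\Gamma_\downarrow}{2}\pm
\sqrt{\frac{(\Gamma_\uparrow+\Gamma_\downarrow)^2}{4}-R_N\Gamma_\uparrow}.
\end{equation}
An initial excitation lowers $p_{\rm m}$ by
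$R_N\rho_{ee}(0)(e^{-\xi_-T}-e^{-\xi_+T})/(\xi_+-\xi_-)$. For $W=0$ and
$N,r\to\infty$ we have $\xi_+\to\infty$ and $\xi_-\to R/2$, so that
$p_{\rm m}\to e^{-RT/2}$. Letting $W\to\infty$ first gives
$p_{\rm m}\to e^{-R_NT}$, which tends to $e^{-RT}$. Since
$p_{\rm err}=p_{\rm m}/2$, the proof of Eqs.~(\ref{main}) and
(\ref{pumped}) is complete.

We remark that the threshold $\Gamma_{\rm d}\ge R/2$ cannot be lowered.
Below it, Eqs.~(\ref{error}), (\ref{second}) and (\ref{miss}) place the
exponent between $R/2$ and $R-\Gamma_{\rm d}$. Consider a single beam with
$\gamma=\Gamma_1$, $\mu=1$ and $\nu<1/2$, for which
$R=\Gamma_1/(1-\nu)$ and $\Gamma_{\rm d}=\nu R$. One $\pi$ pulse followed
by photon counting gives $p_{\rm m}=e^{-\Gamma_1T}$, and
$\Gamma_1=R-\Gamma_{\rm d}>R/2$. The upper value is thus attained in this
example. We have not determined the exact unpumped exponent for all setups
below the threshold.

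We can now compare the optimum with existing methods. A laser beam is
equivalent to a term in $H(t)$ and a known displacement of the
output~\cite{Mollow:75}. Single-pass measurements with laser light are
therefore the special case without any inputs $a_j$, in which $R=R_0$ and
$\Gamma_{\rm d}=\Gamma_1-R_0$. For $R_0\le2\Gamma_1/3$ their optimal
exponent is exactly $R_0/2$, whatever the pulse shapes, the feedback and
the receiver. On a single beam, quantum light improves on this by exactly
$1/(1-\eta)$.

For extinction, Ref.~\cite{Wrigge:08} found the maximum
${\rm SNR}_{\rm res}^2=\Gamma_1^2\alpha{\cal K}\mu/(16\Gamma_2)$ per unit
time, when only a small part of the emission is resonant and collected.
Here $\alpha$ is the zero-phonon branching ratio and ${\cal K}$ is a
focusing factor. A photon flux $P$ gives $S=4\gamma P/(\Gamma_1\Gamma_2)$
in our notation and $S=\alpha{\cal K}P/\Gamma_2$ in theirs, so
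$\gamma=\alpha{\cal K}\Gamma_1/4$. If the noise is Gaussian and, as in that
work, taken to be independent of the emitter, a threshold decision has the
exponent $\xi_{\rm ext}={\rm SNR}_{\rm res}^2/8$. On the same beam we thus
obtain
\begin{equation}\label{gain}
\xi_{\rm ext}=\frac{\mu\gamma\,\Gamma_1}{32\,\Gamma_2},\qquad
\frac{R/2}{\xi_{\rm ext}}=\frac{16\,\Gamma_2}{(1-\eta)\,\Gamma_1}
\ge\frac{8}{1-\eta}.
\end{equation}
The factor $16\Gamma_2/\Gamma_1$ comes from replacing the extinction signal
with ideal background-free counting, and the factor $1/(1-\eta)$ comes from
entanglement.

Squeezing the probe of an extinction measurement does not close this gap.
For any probe without feedback, consider the signal
$\sum_j\int(h_j^*d_j+{\rm h.c.})\,dt$, with arbitrary weights $h_j(t)$ and
with any idler observable added. The vacuum channels $v_j$ alone give it a
variance $V=\sum_j(1-\eta_j)\int|h_j|^2dt$ in the absence of the emitter.
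Because $|\langle\sigma\rangle|\le1/2$, the emitter shifts its mean by at
most $\sum_j\int|h_jc_j|\,dt\le\sqrt{RTV}$. Hence ${\rm SNR}^2\le R$ per
unit time, and ${\rm SNR}^2/8$ is at most a quarter of $R/2$.

The result also settles how much can be gained over resonator-enhanced
fluorescence. Take a one-sided resonator with coupling $g$ to the emitter,
internal loss rate $\kappa_{\rm i}$ and outcoupling rate $\kappa_{\rm e}$.
Let $\kappa=\kappa_{\rm i}+\kappa_{\rm e}$ be much larger than all rates of
the emitter, and neglect external losses. Then
$|b|^2=|c|^2=4g^2\kappa_{\rm e}/\kappa^2$ and
$1-\eta=4\kappa_{\rm e}\kappa_{\rm i}/\kappa^2$, so that
\begin{equation}\label{cavity}
\xi=\frac R2=\frac{g^2}{2\kappa_{\rm i}}
\end{equation}
for every outcoupling. At critical coupling $\eta=0$, and saturated
fluorescence already attains this value. No use of squeezing, entanglement
or feedback can raise it. An emitter that is much broader than
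$\kappa_{\rm i}$, or whose frequency is unknown, calls for a strongly
overcoupled resonator. The fluorescence rate then falls by the factor
$4\kappa_{\rm e}\kappa_{\rm i}/\kappa^2$, whereas twin beams retain
Eq.~(\ref{cavity}). A similar exchange of squeezing for bandwidth is known
from axion searches~\cite{Malnou:19,Shi:23}.

Table~\ref{numbers} evaluates the formulas for a weak emitter in efficient
optics. For a lifetime of 1~ms, typical of rare earth ions, extinction
needs about 680~ms to reach $p_{\rm err}=10^{-3}$. By Eq.~(\ref{main}), no
single-pass laser measurement without pumping can do so in less than 85~ms.
Twin beams with $N=10$ need 27~ms, and no unpumped protocol of any kind
succeeds in less than 8.5~ms. The benefit of quantum light depends on high
transmission. For the experimental efficiency $\mu=0.2$ of
Ref.~\cite{Wrigge:08}, it cannot exceed 25\% in the exponent.

\begin{table}[htb]
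\caption{Error exponents for a single beam with $\nu=1$, $\mu=0.9$,
$\Gamma_2=\Gamma_1/2$ and $\gamma=\Gamma_1/8$, which corresponds to
$\alpha=1$ and ${\cal K}=0.5$. Only the first entry deteriorates with
dephasing.\label{numbers}}
\begin{tabular}{llc}
\hline\hline
Measurement & Exponent & Value in units of $\Gamma_1$\\
\hline
Extinction at $S=1$~\cite{Wrigge:08} & $\xi_{\rm ext}$ & 0.007\\
Optimum for laser light & $R_0/2$ & 0.056\\
Twin beams, $N=10$, $r=W=0$\quad & $\xi_-$ & 0.237\\
Twin beams, $N=100$, $r=W=0$\quad & $\xi_-$ & 0.506\\
Optimum for any light & $R/2$ & 0.563\\
Optimum with pumping & $R$ & 1.125\\
\hline\hline
\end{tabular}
\end{table}

Our lower bounds remain valid for imperfect receivers, but reaching them
requires a lossless idler, exact nulling and an ideal counter. Idler loss
would add a background that grows with the bandwidth, and we have not
optimized against it. Dark counts are simple to include. The generating
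function $\langle z^{\rm counts}\rangle$ follows from Eq.~(\ref{rate}) with
$R_N$ replaced by $(1-z)R_N$, so in the unpumped limit the counts are
Poissonian with rate $R/2$. With a dark count rate $P_{\rm drk}$, the
fluorescence SNR as defined in Ref.~\cite{Wrigge:08} then rises from its
maximum $R_0/(2\sqrt{P_{\rm drk}})$ to $R/(2\sqrt{P_{\rm drk}})$.

In conclusion, we have determined the smallest error probability for the
detection of a single two-level emitter, to within a factor of four at all
times. Under the condition of Eq.~(\ref{main}), the optimal exponent for a
single beam is $\mu\gamma/[2(1-\eta)]$, and incoherent pumping doubles it.
Saturation thus costs exactly a factor of two, and dephasing costs nothing.
Because the exponent grows without bound as the loss is reduced, the
radiative lifetime does not by itself limit the detection time. The same
limits apply to the readout of a qubit with one closed bright transition
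and one uncoupled dark state.

\begin{thebibliography}{99}

\bibitem{Moerner:89} W. E. Moerner and L. Kador, Phys. Rev. Lett.
\textbf{62}, 2535 (1989).

\bibitem{Orrit:90} M. Orrit and J. Bernard, Phys. Rev. Lett. \textbf{65},
2716 (1990).

\bibitem{Kukura:10} P. Kukura, M. Celebrano, A. Renn, and V. Sandoghdar,
J. Phys. Chem. Lett. \textbf{1}, 3323 (2010).

\bibitem{Kolesov:12} R. Kolesov \emph{et al.}, Nat. Commun. \textbf{3},
1029 (2012).

\bibitem{Utikal:14} T. Utikal \emph{et al.}, Nat. Commun. \textbf{5}, 3627
(2014).

\bibitem{Wang:23} Z. Wang \emph{et al.}, Nature \textbf{619}, 276 (2023).

\bibitem{Wrigge:08} G. Wrigge, J. Hwang, I. Gerhardt, G. Zumofen, and
V. Sandoghdar, Opt. Express \textbf{16}, 17358 (2008); arXiv:0808.3300.

\bibitem{Dibos:18} A. M. Dibos, M. Raha, C. M. Phenicie, and
J. D. Thompson, Phys. Rev. Lett. \textbf{120}, 243601 (2018).

\bibitem{Zhong:18} T. Zhong \emph{et al.}, Phys. Rev. Lett. \textbf{121},
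183603 (2018).

\bibitem{Pscherer:26} A. Pscherer \emph{et al.}, arXiv:2603.25258.

\bibitem{Tsang:12} M. Tsang, Phys. Rev. Lett. \textbf{108}, 170502 (2012).

\bibitem{Molmer:15} K. M{\o}lmer, Phys. Rev. Lett. \textbf{114}, 040401
(2015); arXiv:1408.4568.

\bibitem{Volz:11} J. Volz, R. Gehr, G. Dubois, J. Est\`eve, and J. Reichel,
Nature \textbf{475}, 210 (2011).

\bibitem{Biele:21} J. Biele, S. Wollmann, J. W. Silverstone,
J. C. F. Matthews, and E. J. Allen, arXiv:2107.07888.

\bibitem{Albarelli:23} F. Albarelli, E. Bisketzi, A. Khan, and A. Datta,
arXiv:2210.01065.

\bibitem{Das:25} S. Das, A. Khan, F. Albarelli, and A. Datta,
arXiv:2510.08386.

\bibitem{Pirandola:17} S. Pirandola and C. Lupo, Phys. Rev. Lett.
\textbf{118}, 100502 (2017); arXiv:1609.02160.

\bibitem{Nair:18} R. Nair, Phys. Rev. Lett. \textbf{121}, 230801 (2018).

\bibitem{Shi:23} H. Shi and Q. Zhuang, npj Quantum Inf. \textbf{9}, 27
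(2023); arXiv:2208.13712.

\bibitem{Hudson:84} R. L. Hudson and K. R. Parthasarathy, Commun. Math.
Phys. \textbf{93}, 301 (1984).

\bibitem{Escher:11} B. M. Escher, R. L. de Matos Filho, and L. Davidovich,
Nat. Phys. \textbf{7}, 406 (2011).

\bibitem{Demkowicz:14} R. Demkowicz-Dobrza\'nski and L. Maccone, Phys. Rev.
Lett. \textbf{113}, 250801 (2014).

\bibitem{Stannigel:12} K. Stannigel, P. Rabl, and P. Zoller, New J. Phys.
\textbf{14}, 063014 (2012).

\bibitem{Deschamps:16} J. Deschamps, I. Nechita, and C. Pellegrini,
J. Phys. A \textbf{49}, 335301 (2016); arXiv:1509.06543.

\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed.
(McGraw-Hill, New York, 1987), Chap.~12.

\bibitem{Yurke:86} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A
\textbf{33}, 4033 (1986).

\bibitem{Shi:20} H. Shi, Z. Zhang, S. Pirandola, and Q. Zhuang, Phys. Rev.
Lett. \textbf{125}, 180502 (2020); arXiv:2009.12026.

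\bibitem{Gardiner} C. W. Gardiner and P. Zoller, \emph{Quantum Noise},
3rd ed. (Springer, Berlin, 2004).

\bibitem{Mollow:75} B. R. Mollow, Phys. Rev. A \textbf{12}, 1919 (1975).

\bibitem{Malnou:19} M. Malnou \emph{et al.}, Phys. Rev. X \textbf{9},
021023 (2019).

\end{thebibliography}

\end{document}
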